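# On the Range of Validity of Hubbard–Stratonovich Identities over Hyperbolic Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which sources the Hubbard–Stratonovich (HS) identity over the Pruisken–Schäfer domain is true. For a general hyperbolic symmetry class it holds, up to an explicit sign, on the whole interior of the domain and on no larger open set. No cutoff is needed, and the Gaussian may be replaced by any invariant Schwartz weight. In the pseudoorthogonal and real chiral classes the signed Gaussian is an eigenfunction of the Fourier transform. In the pseudounitary and pseudosymplectic classes we also evaluate the integral at sources with complex eigenvalues.

## 1 Introduction

The passage from a disordered Hamiltonian to a nonlinear σ-model [1–4] usually relies on the formula

$$\int\mathcal DR\;e^{-\frac12\operatorname{Tr}R^2-i\operatorname{Tr}RA}=C\,e^{-\frac12\operatorname{Tr}A^2}.\tag{1}$$

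In the bosonic sector the source obeys $A^\dagger=LAL$, where $L=\mathrm{diag}(1_{n_1},-1_{n_2})$. The form $\operatorname{Tr}R^2$ is indefinite on such matrices, so one cannot integrate over all of them. Pruisken and Schäfer [3] proposed to keep only $R=TPT^{-1}$, with $P$ Hermitian and block-diagonal and $T$ in the non-compact symmetry group. This domain has a boundary, which prevents a proof by completing the square.

Fyodorov [5] proved (1) for $U(n_1,n_2)$ and for its chiral counterpart. He also found that for $O(1,1)$ the volume element must change sign. The signs for $O(n_1,n_2)$ were conjectured by Wei and Fyodorov [6] and established by Fyodorov, Wei and Zirnbauer [7]. The most general result known to us is that of Müller-Hill and Zirnbauer [8], which covers general non-compact symmetry groups. These theorems concern the Gaussian weight, use a specific regularization, and assume $AL>0$. Semidefinite sources are reached by the shift $A\to A+\varepsilon L$.

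Our aim is to remove these restrictions as far as they can be removed. Let $D$ be the interior of the domain. Let $\omega$ be the sign of the volume element on $D$, extended by zero outside. The formula we study is

$$(2\pi)^{-N/2}\int\omega(R)F(R)\,e^{-i\operatorname{Tr}RA}\,dR=(-i)^d\,\omega(A)\,\tilde F(A).\tag{2}$$

Here $F$ is an invariant weight, $\tilde F$ is its ordinary Fourier transform over Hermitian matrices, and $(N-d,d)$ is the signature of $\operatorname{Tr}R^2$.

We prove (2) for every $A\in D$ in every class (Theorem 1), and show that (1) holds on no open set which leaves $D$ (Theorem 2). For $U(n_1,n_2)$ and $Sp(n_1,n_2)$ we find what replaces (2) almost everywhere outside $D$ (Theorem 3). For $O(n_1,n_2)$ and all other split classes, (2) holds on the entire space of sources (Theorem 4). This gives a pseudoorthogonal substitute for the group integral used in [5].

Several ingredients come from earlier work. Differentiation in $A$ followed by Stokes' theorem is the strategy of [7]. We apply it after integrating over $P$, so that the boundary of $D$ never appears. For the Gaussian weight the $P$-integral is essentially the Kudla–Millson form [11], which is a Mathai–Quillen Thom form [12]. Mihatsch, Sankaran and Yang [13] use this form in a similar way to compute orbital integrals for the Jacquet–Rallis transfer. Our notion of stability is that of real invariant theory [14]. When the sources form a Lie algebra up to a factor $i$, as for $U(n_1,n_2)$, the integral at regular sources can also be obtained from the results of Rossmann [9] and Harish-Chandra [10]. In particular, the new case of Theorem 3 is the pseudosymplectic one.

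Only commuting variables are considered. Technical arguments are collected in Appendices A–C.

## 2 HS identities for general sources and weights

### 2.1 General case

Let $L$ be Hermitian with $L^2=1$. Let $\mathfrak s$ be a real Lie algebra of complex matrices, closed under $X\mapsto X^\dagger$ and $X\mapsto LXL$. Put

$$\mathfrak g=\{X\in\mathfrak s:X^\dagger=-LXL\}=\mathfrak k\oplus\mathfrak p,\qquad V=\{R\in\mathfrak s:R^\dagger=LRL\}=V_-\oplus V_+ .$$

In each sum the first term is anti-Hermitian and the second is Hermitian. As in [8], we assume that $K=\exp\mathfrak k$ is closed. The symmetry group is $G=e^{\mathfrak p}K$. The norm $\|X\|^2=\operatorname{Tr}X^\dagger X$ fixes all Lebesgue measures and the invariant measure $d\mu$ on $G/K$. On $V$ we have $\operatorname{Tr}R^2=\|R_+\|^2-\|R_-\|^2$. Write $N=\dim V$ and $d=\dim V_-\ge1$.

Our one structural assumption is that the map

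$$j_P:\mathfrak p\to V_-,\qquad Y\mapsto[Y,P],$$

is bijective for some $P\in V_+$. Let $J(P)=\det j_P$, computed in oriented orthonormal bases. This is a $K$-invariant homogeneous polynomial of degree $d$. If $L\in\mathfrak s$, as in all classes of [8], the assumption holds with $P=L$, and we choose orientations so that $J(L)>0$.

For $Y\in\mathfrak p$ the operator $\operatorname{ad}Y$ is symmetric on $V$ and exchanges $V_+$ and $V_-$. Hence, for $P\in V_+$,

$$\|(e^{-Y}Pe^{Y})_-\|=\|\sinh(\operatorname{ad}Y)P\|\ge\|j_PY\|.\tag{3}$$

Consider $\Phi:G\times_KV_+\to V$, $[T,P]\mapsto TPT^{-1}$. Along the curve $[Te^{tY},P+tX]$ its derivative is $T(j_PY+X)T^{-1}$, so its Jacobian is $J(P)$. By (3), $\Phi$ is injective on $\{J\ne0\}$. It is therefore a diffeomorphism of this set onto an open set $D\subset V$. This also verifies the hypothesis of Corollary 2.2 of [8], which was left open there. We define

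$$\omega(TPT^{-1})=\operatorname{sgn}J(P)\ \text{ on }D,\qquad \omega=0\ \text{ outside }D.$$

Let $U$ be the closure of the group generated by $\exp(\mathfrak k+i\mathfrak p)$. It is compact and acts on the space of Hermitian matrices $E=V_+\oplus iV_-$. A *weight* is a $U$-invariant Schwartz function $F$ on $E$. We transport it to $D$ by $F(TPT^{-1})=F(P)$. Denote by $F\mapsto\tilde F$ and $\mathcal F$ the Fourier transforms on $E$ and $V$ respectively, both with kernel $(2\pi)^{-N/2}e^{-i\operatorname{Tr}RA}$. Since $\omega F$ is bounded, $\mathcal F(\omega F)$ is a tempered distribution.

Put $\gamma(R)=e^{-\frac12\operatorname{Tr}R^2}$. A *Hermite weight* is a weight $\Pi\gamma$ with $\Pi$ a polynomial. Its holomorphic extension is $G$-invariant, and so agrees with the transported function on $D$. Hermite weights are dense among all weights, as one sees by averaging Hermite expansions over $U$.

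Call $A\in V$ *stable* if $e^{-tY}Ae^{tY}$ is unbounded as $t\to+\infty$ for every nonzero $Y\in\mathfrak p$. For stable $A$ there are $c,\delta>0$ such that

$$\|e^{-Y}A'e^{Y}\|\ge c\,e^{\delta\|Y\|}\qquad\text{for all }Y\in\mathfrak p\text{ and all }A'\text{ near }A.\tag{4}$$

Indeed, for a unit vector $Y_0$ the matrix $A$ has a nonzero component in an eigenspace of $\operatorname{ad}Y_0$ with eigenvalue $-\lambda<0$. Choose a continuous $0\le\rho\le1$ supported in $(-\infty,-\lambda/2]$ with $\rho(-\lambda)=1$. Then

$$\|e^{-t\operatorname{ad}Y}A'\|\ge e^{t\lambda/2}\|\rho(\operatorname{ad}Y)A'\|\qquad(t\ge0),$$

and the last norm is bounded below near $(Y_0,A)$. Compactness of the unit sphere gives (4).

Thus stability means that $\|T^{-1}AT\|\to\infty$ at infinity of $G/K$, and the stable sources form an open invariant cone. By (3), $P\in V_+$ is stable exactly when $J(P)\ne0$. In particular every point of $D$ is stable.

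**Theorem 1.** *For every weight $F$ and every stable $A$,*

$$I_F(A):=(2\pi)^{-N/2}\int_{G/K}d\mu(T)\left[\int_{V_+}dP\,J(P)F(P)\,e^{-i\operatorname{Tr}TPT^{-1}A}\right]=(-i)^d\omega(A)\tilde F(A),\tag{5}$$

*and each of the two successive integrals converges absolutely. On the stable set this function coincides with $\mathcal F(\omega F)$. It is also the locally uniform limit there, as $\varepsilon\to0$, of the left side of (2) with a cutoff $\chi(\varepsilon R)$ inserted, for any Schwartz function $\chi$ with $\chi(0)=1$.*

*Proof.* Write $B=T^{-1}AT$. The inner integral, including the prefactor, equals $\phi_F(B_+)$, where $\phi_F$ is a Schwartz function depending continuously on $F$. We have

$$2\|B_\pm\|^2=\|B\|^2\pm\operatorname{Tr}A^2.\tag{6}$$

Balls and spheres of radius $r$ in $G/K$ have volume $O(e^{Cr})$. By (4) and (6), the outer integral converges absolutely and locally uniformly in $A$, and $I_F(A)$ is continuous in $F$.

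For any $\psi\in C_c^\infty(V)$, the change of variables $\Phi$ in the absolutely convergent integral $\int\omega F\,\mathcal F\psi\,dR$ gives

$$\langle\mathcal F(\omega F),\psi\rangle=\int_{G/K}d\mu(T)\int_V\psi(A)\,\phi_F(B_+)\,dA.\tag{7}$$

If $\psi$ is supported in the stable set we may exchange the integrations, so $\mathcal F(\omega F)=I_F$ there. Inserting $\chi(\varepsilon R)$ convolves this distribution with a Schwartz approximate identity. Such convolutions converge locally uniformly on any open set where the distribution is continuous. It remains to compute $I_F$.

We first show that $v=I_\gamma/\gamma$ is locally constant. Put $f(R)=e^{-\frac12\operatorname{Tr}(R+iA)^2}$. Then $v=\lim v_r$, where $(2\pi)^{N/2}v_r$ is the integral of $\Phi^*(f\,dR)$ over the part of $G\times_KV_+$ above the ball of radius $r$. The derivative of $f\,dR$ with respect to $A$ in a direction $Z\in V$ is the exact form $i\,\mathrm d(f\,\iota_ZdR)$. By Cramer's rule, $\Phi^*(\iota_ZdR)$ is the contraction of $d\mu\,dP$ with the vector

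$$\big(\operatorname{adj}(j_P)Z'_-,\ J(P)Z'_+\big)\in\mathfrak p\oplus V_+,\qquad Z'=T^{-1}ZT,$$

where $\operatorname{adj}$ denotes the adjugate. Above a fixed ball all these forms have Gaussian decay in $P$. Stokes' theorem therefore gives

$$\partial_Zv_r=\frac{i\,(2\pi)^{-N/2}}{\gamma(A)}\int_{S_r}\int_{V_+}\langle\operatorname{adj}(j_P)Z'_-,\nu\rangle\,e^{-\frac12\|P\|^2-i\operatorname{Tr}PB_+}\,dP,$$

where $\nu$ is the outer normal to the sphere $S_r$. The inner integral is $O\big(e^{Cr}(1+\|B_+\|)^de^{-\|B_+\|^2/2}\big)$. By (4) and (6), $\partial_Zv_r\to0$ locally uniformly. So $v$ is locally constant, and $v(A)=\lim_{t\to\infty}v(tA)$.

Completing the square in $P$ gives

$$v(tA)=\frac{(-it)^d}{(2\pi)^{d/2}}\int_{G/K}d\mu(T)\,e^{-\frac12t^2\|B_-\|^2}\big\langle J(B_++iP/t)\big\rangle,\tag{8}$$

where the average is over a standard Gaussian $P\in V_+$. If $A$ is stable but not in $D$, then $B_-$ never vanishes. By (4) and (6), $\|B_-\|\ge c'e^{\delta\|Y\|}$ for $T=e^Y$, and (8) tends to zero.

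If $A\in D$, we may assume by invariance that $A\in V_+$. Substitute $T=e^{Y/t}$. By (3), the integrand is bounded by $Ce^{C\|Y\|-c\|Y\|^2}$ for $t\ge1$. The limit is thus

$$(-i)^d(2\pi)^{-d/2}J(A)\int_{\mathfrak p}e^{-\frac12\|j_AY\|^2}dY=(-i)^d\operatorname{sgn}J(A).$$

This proves (5) for $F=\gamma$. It also shows that $\omega$ is locally constant on the stable set.

For a Hermite weight $F=\Pi\gamma$, let $\Pi(i\nabla)$ be the constant-coefficient operator in $A$ which multiplies $e^{-i\operatorname{Tr}RA}$ by $\Pi(R)$. On the stable set,

$$\mathcal F(\omega F)=\Pi(i\nabla)\mathcal F(\omega\gamma)=(-i)^d\omega\,\Pi(i\nabla)\gamma=(-i)^d\omega\tilde F.$$

Both sides of (5) are continuous in $F$, so density completes the proof. ∎

Suppose that $L\in\mathfrak s$ and $AL>0$. Then $e^{-Y}Ae^YL=e^{-Y}(AL)e^{-Y}$, and the spectrum of $Y$ is symmetric, so $A$ is stable. These sources form a convex set containing $L$, and hence $\omega(A)=1$. This is the case treated in [5, 7, 8]. The cutoff of [7, 8] is covered after a rescaling, because $2\|R_-\|^2=\|R\|^2-\operatorname{Tr}R^2$.

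### 2.2 The range cannot be enlarged

**Theorem 2.** *If $\mathcal F(\omega\gamma)=c\gamma$ on an open set $O\subset V$, with a constant $c\ne0$, then $O\subset D$.*

*Proof.* Applying $\Pi(i\nabla)$ gives $\mathcal F(\omega F)=c\tilde F$ on $O$ for every Hermite weight, with $\tilde F$ continued holomorphically. The map $F\mapsto\tilde F$ is a homeomorphism of Schwartz space which permutes the Hermite weights. So for each $0\le\psi\in C_c^\infty(O)$ there is a continuous Schwartz seminorm $\|\cdot\|_*$ on $E$ with

$$\Big|\int_V\Pi\gamma\psi\,dA\Big|\le\|\Pi\gamma\|_*$$

for all invariant polynomials $\Pi$.

Take for $\Pi$ the Taylor polynomials of $\operatorname{Tr}e^{itR}\operatorname{Tr}e^{-itR}$, with $t$ real. After multiplication by $\gamma$ they converge in the Schwartz space of $E$, and locally uniformly on $V$. For Hermitian $R$ the derivatives of $e^{itR}$ of order $j$ are $O(|t|^j)$, uniformly in $R$. For $A\in V$ the spectrum is symmetric under complex conjugation. We conclude that

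$$\int_V|\operatorname{Tr}e^{itA}|^2\gamma(A)\psi(A)\,dA\le C(1+|t|)^m.$$

Divide by $(1+|t|)^{m+2}$ and integrate over $t$. For almost every $A\in O$ the function $t\mapsto\operatorname{Tr}e^{itA}$ is then tempered. Each of its exponentials can be isolated by a constant-coefficient differential operator, so all eigenvalues of $A$ are real. By continuity this holds throughout $O$. Appendix A shows that an open set of matrices with real spectrum lies in $D$. ∎

Since every $TPT^{-1}$ has real spectrum, Appendix A also confirms that $D$ is the interior of the Pruisken–Schäfer domain.

### 2.3 Pseudounitary and pseudosymplectic cases

We begin with facts common to the three Wigner–Dyson classes. Take $\mathfrak s=\mathfrak{gl}(n,\mathbb F)$, with $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ of real dimension $\beta=1,2,4$, and $L=\mathrm{diag}(1_{n_1},-1_{n_2})$. For $\mathbb H$ we count each Kramers pair once in traces and spectra, which only rescales the norm. Conjugation by $\mathrm{diag}(1_{n_1},i1_{n_2})$ in the complex representation identifies $E$ with the Hermitian matrices over $\mathbb F$. For diagonal $P$,

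$$J(P)=\prod_{i\le n_1<j}(p_i-p_j)^\beta,\qquad d=\beta n_1n_2.$$

Thus $\omega=1$ on all of $D$ for $\beta=2,4$, while for $\beta=1$ it is the sign of [6, 7].

A source is unstable exactly when it preserves a nonzero subspace $W$ on which the form $w^\dagger Lw'$ vanishes. Indeed, if $e^{-tY}Ae^{tY}$ stays bounded, the top eigenspace of $Y$ is such a subspace. Conversely, given $W$, the matrix $A$ also preserves its $L$-orthogonal complement. We may then take for $Y$ the difference of the orthogonal projections onto $W$ and $LW$.

If $AL\ge0$, such a $W$ lies in $\ker A$, because $w^\dagger LAw=0$ forces $Aw=0$. So a semidefinite source is stable exactly when its kernel contains no nonzero null vector. In that case $\omega(A)=\lim_{\varepsilon\downarrow0}\omega(A+\varepsilon L)=1$, and (5) holds without any shift.

Now let $\beta=2$ or $4$, and put $\Delta(a)=\prod_{i<j}(a_i-a_j)$. With $s_{ij}$ the transposition of $a_i$ and $a_j$, introduce the Dunkl operators

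$$D_i^{(\kappa)}=\partial_i+\kappa\sum_{j\ne i}\frac{1-s_{ij}}{a_i-a_j}.$$

Let $\mathcal S_\kappa$ be the permutation-invariant differential operator by which $\Delta(a)^{-1}\Delta(-D^{(\kappa)})$ acts on symmetric functions. For example, $\mathcal S_0=\Delta(a)^{-1}\Delta(-\partial)$. Put $\mathcal S=\mathcal S_0$ for $\beta=2$, and $\mathcal S=\mathcal S_1\mathcal S_0$ for $\beta=4$.

**Theorem 3.** *Let $\beta=2$ or $4$. Suppose $A$ has distinct eigenvalues $a_1,\dots,a_n$, where $a_{2j-1}=\bar a_{2j}=x_j+iy_j$ with $y_j>0$ for $j\le k$, and the others are real. Near $A$, for every weight $F$,*

$$\mathcal F(\omega F)=\frac{(-i)^d\,2^k}{(2\pi)^{n/2}}\int_{C_k}F(p)\,\mathcal Se^{-ip\cdot a}\,dp,\qquad C_k=\{p\in\mathbb R^n:p_{2j-1}<p_{2j}\text{ for }j\le k\}.\tag{9}$$

The proof is in Appendix B. For the Gaussian weight the integral factorizes, and

$$\mathcal F(\omega\gamma)=(-i)^d\,\mathcal S\Big[e^{-\frac12\sum_la_l^2}\prod_{j\le k}\operatorname{erfc}\frac{a_{2j-1}-a_{2j}}{2i}\Big].$$

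For $U(1,1)$ and eigenvalues $x\pm iy$ this equals $e^{-x^2}\big[(\sqrt\pi\,y)^{-1}-e^{y^2}\operatorname{erfc}y\big]$. We do not determine possible singular terms supported on the sources with multiple eigenvalues.

### 2.4 Pseudoorthogonal case

Call a class *split* if $\dim V-\dim\mathfrak g$ equals the rank of $\mathfrak s\otimes_{\mathbb R}\mathbb C$. The pseudoorthogonal class is split, since both numbers equal $n$.

**Theorem 4.** *In a split class, for every weight $F$,*

$$\mathcal F(\omega F)=(-i)^d\,\omega\tilde F\tag{10}$$

*as tempered distributions on all of $V$. In particular $\omega\gamma$ is an eigenfunction of $\mathcal F$.*

*Proof.* We compare the weights of $\mathfrak g$ and $V$, in the manner of [15]. Appendix C shows that

$$\operatorname{Tr}_V|\operatorname{ad}Y|-\operatorname{Tr}_{\mathfrak g}|\operatorname{ad}Y|\ge c\|Y\|\qquad(Y\in\mathfrak p)\tag{11}$$

for some $c>0$. For $O(n_1,n_2)$ this is immediate: $V$ and $\mathfrak g$ are the symmetric and exterior squares of $\mathbb R^n$, so the left side is $2\operatorname{Tr}|Y|$.

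In the coordinates $T=e^Y$,

$$d\mu=\det\nolimits_{\mathfrak p}\frac{\sinh\operatorname{ad}Y}{\operatorname{ad}Y}\,dY\le e^{\frac12\operatorname{Tr}_{\mathfrak g}|\operatorname{ad}Y|}\,dY.$$

The eigenvalues $\lambda$ of $\operatorname{ad}Y$ on $V$ are symmetric about zero, so

$$\int_Ve^{-(\|A\|^2+\|B\|^2)/8}dA=C\prod_\lambda(1+e^{-2\lambda})^{-1/2}\le Ce^{-\frac12\operatorname{Tr}_V|\operatorname{ad}Y|}.$$

Together with (11), these bounds give

$$\int_{G/K}\int_Ve^{-(\|A\|^2+\|B\|^2)/8}\,dA\,d\mu<\infty.\tag{12}$$

If $A$ is unstable, $B$ stays bounded on the unit neighbourhood of a geodesic ray, and this neighbourhood has infinite volume. Hence (12) implies that almost every $A$ is stable.

For a Hermite weight and $A$ in a compact set, (6) gives $|\phi_F(B_+)|\le Ce^{-\|B\|^2/8}$. By (12), the integrations in (7) may now be exchanged for every $\psi\in C_c^\infty(V)$. Theorem 1 then yields (10). Both sides of (10) are continuous in $F$, so the general case follows by density. ∎

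For $O(n_1,n_2)$ we can read (10) orbit by orbit. Let $p$ be real diagonal with distinct entries, and let $dT$, $dO$ be Haar measures. As distributions in $A$,

$$\sum_{w\in S_n}\omega(wp)\int_Ge^{-i\operatorname{Tr}T(wp)T^{-1}A}\,dT=C\,\omega(A)\int_{SO(n)}e^{-i\operatorname{Tr}OpO^{-1}a}\,dO.\tag{13}$$

Here $a$ is the diagonal matrix of eigenvalues of $A\in D$, and $C\ne0$ is independent of $p$ and $A$. Indeed, in eigenvalue coordinates (10) says that the two sides have equal integrals against $F(p)|\Delta(p)|\,dp$. Every smooth symmetric function with compact support off the diagonals defines a weight. Both sides of (13) are continuous in $p$ as distributions, by (4), so they are equal.

### 2.5 Chiral variant

For $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ take

$$\mathfrak s=\left\{\begin{pmatrix}Z&R_2\\R_1&-Z^\dagger\end{pmatrix}:R_1=R_1^\dagger,\ R_2=R_2^\dagger\right\},\qquad L=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

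Then $V=\{Z=0\}$ and $\mathfrak g\cong\mathfrak{gl}(n,\mathbb F)$. The domain is $R_2=TPT^\dagger$, $R_1=(T^\dagger)^{-1}PT^{-1}$, and $j_P$ is the map $Y\mapsto YP+PY$ on Hermitian matrices. Diagonalizing $P$ gives the signed volume element

$$\mathcal DR\propto\prod_ip_i\,\prod_{i<j}(p_i+p_j)^\beta|p_i-p_j|^\beta\,dp\,dT.$$

For $\beta=2$ this is the choice made in [5].

Let $A_1=T_0aT_0^\dagger$ and $A_2=(T_0^\dagger)^{-1}aT_0^{-1}$, where $a$ is real diagonal, of any signs, with $a_i+a_j\ne0$ for all $i\le j$. Theorem 1 gives

$$\int\mathcal DR\;e^{-\operatorname{Tr}R_1R_2-i\operatorname{Tr}(R_1A_1+A_2R_2)}=C\prod_i\operatorname{sgn}a_i\prod_{i<j}\operatorname{sgn}(a_i+a_j)^\beta\;e^{-\operatorname{Tr}A_1A_2}.$$

By Theorem 2 this range of sources is maximal. For $\beta=1$ we have $\mathfrak s=\mathfrak{sp}(2n,\mathbb R)$, which is split. The formula then holds as an identity of distributions on all pairs $(A_1,A_2)$, with the right side extended by zero. For $\beta=2,4$, as for the other non-split classes not covered by Theorem 3, we have not computed the value at unstable sources.

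## Appendix A: open sets of matrices with real spectrum

Suppose that all elements of $V$ near $A$ have real spectrum. We show that $A\in D$.

For diagonalizable $S\in V$, let $V^S$ be its commutant in $V$. The operator $\operatorname{ad}S$ is semisimple and exchanges $\mathfrak g$ and $V$. Hence

$$V=V^S\oplus[\mathfrak g,S].\tag{14}$$

The sum is orthogonal for the trace form, which is therefore nondegenerate on $V^S$.

Let $A=S+X$ be the Jordan decomposition. The algebra $\mathfrak s$ is reductive and its centre consists of normal matrices, so $S,X\in\mathfrak s$. By uniqueness of the decomposition, $S,X\in V$. If $X\ne0$, choose $Z\in V^S$ with $\operatorname{Tr}XZ>0$. Then $\operatorname{Tr}(X-tZ)^2<0$ for small $t>0$, so $X-tZ$ has a non-real eigenvalue. It commutes with $S$, so $A-tZ$ has one too. This contradiction shows that $A$ is diagonalizable.

Next, the orbit of $A$ is closed. Let $m$ be its minimal polynomial, and consider the closed set $\mathcal Z=\{S\in V:m(S)=0\}$. By (14), any point near $S\in\mathcal Z$ is conjugate to $S+Z$ with a small $Z\in V^S$. If that point lies in $\mathcal Z$, then $0=m(S+Z)=Z(m'(S)+O(Z))$. Since $m'(S)$ is invertible, $Z=0$. All orbits in $\mathcal Z$ are thus relatively open, and hence closed.

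Let $P$ minimize the norm on the orbit of $A$. Differentiation gives $\operatorname{Tr}Y[P,P^\dagger]=0$ for all $Y\in\mathfrak p$. Since $[P,P^\dagger]\in\mathfrak p$, the matrix $P$ is normal. Its spectrum is real, so $P\in V_+$.

If $J(P)=0$, some nonzero $Z\in V_-$ is orthogonal to $[\mathfrak p,P]$. Since $[P,Z]\in\mathfrak p$, this means that $[P,Z]=0$. But $Z$ is anti-Hermitian, so $P+tZ$ has a non-real eigenvalue for all $t\ne0$. This contradicts the assumption. Therefore $J(P)\ne0$ and $A\in D$. ∎

## Appendix B: proof of formula (9)

We use the following standard facts [16–18]. Here $\Pi$ is any invariant polynomial, and $\Pi(iD^{(\kappa)})$ denotes the differential operator by which this expression acts on symmetric functions.

- (a) On functions of the eigenvalues, $\Pi(i\nabla)$ acts as $\Pi(iD^{(\beta/2)})$. This identity is algebraic, so it holds on $V$ as well as on $E$.
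- (b) $\mathcal S_\kappa\,\Pi(iD^{(\kappa)})=\Pi(iD^{(\kappa+1)})\,\mathcal S_\kappa$.
- (c) Where $\Delta(a)\ne0$, the system $\Pi(iD^{(\kappa)})f=\Pi(p)f$, taken for all $\Pi$, is equivalent to a flat holomorphic connection of rank $n!$.

Let $p\in\mathbb R^n$ have distinct entries, and put $e_p(a)=\mathcal Se^{-ip\cdot a}$. This is $e^{-ip\cdot a}$ times a polynomial in $p$, $a$ and $\Delta(a)^{-1}$. The part of that polynomial of highest homogeneity in $a$ is $(\Delta(ip)/\Delta(a))^{\beta/2}\ne0$. By (b) and (c), the functions $e_{wp}$, $w\in S_n$, form a basis of solutions of the system with $\kappa=\beta/2$.

**Real eigenvalues.** The polynomial $\gamma^{-1}\Delta(-D^{(\kappa)})\gamma$ is antisymmetric with leading term $\Delta(a)$, so it equals $\Delta(a)$. Thus $\mathcal S\gamma=\gamma$. For $F=\Pi\gamma$, (a) and (b) give $\tilde F=\mathcal S\,\Pi(i\partial)\gamma$, that is,

$$\tilde F(a)=(2\pi)^{-n/2}\int_{\mathbb R^n}F(p)e_p(a)\,dp.\tag{15}$$

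By density this holds for all weights.

In eigenvalue coordinates we may write $\omega F\,dR=\int_{p_1>\dots>p_n}F(p)\,\nu_p\,dp$. Here $\nu_p$ is an invariant measure on the finitely many orbits with spectrum $p$. By (4) it is tempered and continuous in $p$. Its transform $\Theta=\mathcal F\nu_p$ is invariant and satisfies $\Pi(i\nabla)\Theta=\Pi(p)\Theta$. It suffices to prove that, at the sources of Theorem 3,

$$\Theta=c_0\,2^k\sum_{w:\,wp\in C_k}e_{wp},\qquad c_0=(-i)^d(2\pi)^{-n/2}.\tag{16}$$

Indeed, $e_p(a)$ is polynomially bounded for $p\in C_k$, locally uniformly in $a$, so integrating (16) against $F$ gives (9). For $k=0$, (16) follows from Theorem 1 and (15). We proceed by induction on $k$, following Harish-Chandra's method of growth and matching conditions [10].

**Local form.** Suppose that $A$ has simple spectrum, apart from at most one $2\times2$ Jordan block with a real eigenvalue. The real factors of its characteristic polynomial split $\mathbb F^n$ into $L$-orthogonal lines and planes of signature $(1,1)$. On each plane,

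$$A=x+\begin{pmatrix}t&z\\-\bar z&-t\end{pmatrix},\qquad(t,z)\ne0,\tag{17}$$

with eigenvalues $x\pm\sqrt{t^2-|z|^2}$. Two traceless matrices of this form commute only if they are proportional over $\mathbb R$. The commutant of $A$ in $V$ therefore has dimension $n$, and the orbit has codimension $n$. The differentials of $\operatorname{Tr}A,\dots,\operatorname{Tr}A^n$ are independent. So near $A$ an invariant distribution is the pullback of a distribution in these $n$ variables.

Sources with simple spectrum and $k$ complex pairs are conjugate to normal forms with $t=0$, $z=y_j$ in (17). Fix the order of the real eigenvalues and the signs of their eigenlines. The normal forms are then parametrized by a connected open cone $\Omega\subset\mathbb R^n$. By (a) and (c), $\Theta=\sum_wc_we_{wp}$ on $\Omega$, with constant coefficients.

**Growth.** Conjugation defines a submersion $G\times\Omega\to V$, and $\Theta$ is invariant and tempered. Hence

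$$\Big|\int_\Omega\Theta(\lambda a)\psi(a)\,da\Big|\le C\lambda^m\|\psi\|_{C^m}\qquad(\lambda\ge1)$$

for $\psi$ supported in any fixed compact subset of $\Omega$. Bounds of this type survive differentiation and multiplication by polynomials. If $c_w\ne0$, these operations turn $\Theta$ into the single exponential $e^{-iwp\cdot a}$. Testing it against a nonnegative bump times $e^{i\lambda\operatorname{Re}(wp\cdot a)}$ shows that $\operatorname{Im}(wp\cdot a)\le0$ on $\Omega$. Since $\operatorname{Im}(p\cdot a)=\sum_j(p_{2j-1}-p_{2j})y_j$, we obtain

$$c_w=0\quad\text{unless }wp\in C_k.\tag{18}$$

**Matching.** In the $k$-th plane take $z=1$ and $t$ near $1$, and put $q=t^2-1$. The two eigenvalues are $x\pm u$ with $u^2=q$. The side $q<0$ corresponds to $\Omega$, and the side $q>0$ has $k-1$ complex pairs. Let $\xi$ denote the remaining coordinates, including $x$. The radial Laplacian is $\sum_i\partial_i^2+\beta\sum_{i<j}(a_i-a_j)^{-1}(\partial_i-\partial_j)$. Its eigenvalue equation near $q=0$ therefore reads

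$$(q\partial_q^2+b\,\partial_q+\mathcal R)\Theta=0,\qquad b=\tfrac{\beta+1}2\notin\mathbb Z,\tag{19}$$

where $\mathcal R$ is a polynomial in $q\partial_q$ and $\partial_\xi$ with analytic coefficients. We treat it as Methée treats Lorentz-invariant distributions [19].

On each side, split $\Theta$ into its parts even and odd in $u$. Both are meromorphic in $u$ and solve (19). Call the even parts $\Theta^{\rm ev}_\pm$. A lowest power $q^j$ in an even solution must satisfy $j(j-1+b)=0$. So even solutions are analytic, and are determined by their values at $q=0$.

The odd parts are analytic multiples of $|q|^\alpha$ with $\alpha\in\frac12+\mathbb Z$. Replace $|q|^\alpha$ by the one-sided distributions $q_\pm^\alpha$, defined by analytic continuation in $\alpha$. At non-integer $\alpha$ these obey the ordinary rules for differentiation and multiplication by $q$. We thus obtain solutions of (19) across $q=0$.

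Subtracting these two solutions and $\Theta^{\rm ev}_-$ from $\Theta$ leaves a solution of the form

$$\theta(q)(\Theta^{\rm ev}_+-\Theta^{\rm ev}_-)+\sum_{j=0}^mg_j(\xi)\,\delta^{(j)}(q),$$

with $\theta$ the step function. Apply the operator in (19). The coefficient of $\delta^{(m+1)}$ is $(b-m-2)g_m$, so all $g_j$ vanish in turn. The coefficient of $\delta$ is then $(b-1)(\Theta^{\rm ev}_+-\Theta^{\rm ev}_-)|_{q=0}$. Hence $\Theta^{\rm ev}_+=\Theta^{\rm ev}_-$.

Let $s$ be the transposition $(2k-1,2k)$. By the induction hypothesis, equality of the even parts says that

$$c_w+c_{sw}=2\cdot2^{k-1}c_0\qquad\text{whenever }wp\in C_{k-1}.$$

Exactly one of $wp$ and $swp$ then lies in $C_k$. With (18), this proves (16). ∎

## Appendix C: proof of inequality (11)

For nonzero $Y\in\mathfrak p$ put

$$h(t)=\operatorname{Tr}_V\big(1-\cos(t\operatorname{ad}Y)\big)-\operatorname{Tr}_{\mathfrak g}\big(1-\cos(t\operatorname{ad}Y)\big).$$

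The left side of (11) equals $\pi^{-1}\int_{\mathbb R}h(t)\,t^{-2}dt$. By continuity and homogeneity it suffices to show that $h\ge0$ and $h\not\equiv0$.

For $O(n_1,n_2)$ we have $h(t)=\operatorname{Tr}(1-\cos2tY)$. For the real chiral class, with $y_j$ the eigenvalues of $Y\in\mathfrak{gl}(n,\mathbb R)$,

$$h(t)=2\Big(\sum_j\sin ty_j\Big)^2+\sum_j(1-\cos2ty_j).$$

Both cases are clear.

In general we use Serre's bound [20]: in a compact Lie group of rank $r$, not necessarily connected, $\operatorname{Tr}\operatorname{Ad}(g)\ge-r$ for every $g$. It follows that an orthogonal automorphism of a compact Lie algebra of rank $r$ has trace at least $-r$. To see this, apply the bound to the automorphism group of the semisimple part and use the trivial bound on the centre.

Let $\sigma$ be $+1$ on $\mathfrak g$ and $-1$ on $V$, and let $r=\dim V-\dim\mathfrak g$ be the rank. Then $\sigma e^{it\operatorname{ad}Y}$ is an orthogonal automorphism of the compact form $(\mathfrak k+V_-)+i(\mathfrak p+V_+)$ of $\mathfrak s\otimes\mathbb C$. Hence

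$$h(t)=r+\operatorname{Tr}\big(\sigma e^{it\operatorname{ad}Y}\big)\ge0.$$

The mean value of $h$ is $r$ plus the trace of $\sigma$ on the centralizer of $Y$ in $\mathfrak s$. This centralizer is the sum of the central line $\mathbb RY$, which $\sigma$ fixes, and its orthogonal complement, a $\sigma$-stable reductive ideal of rank $r-1$. The same bound, applied to the compact form of that ideal, shows that the mean is at least $r+1-(r-1)=2$. So $h\not\equiv0$. ∎
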